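\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\title{Laguerre--Hahn Orthogonal Polynomials\\ with Explicit Recurrence Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the Stieltjes function of a family of orthogonal polynomials satisfies a Riccati equation, Laguerre's method leads to nonlinear equations of Painlev\'e type for the recurrence coefficients. For Krall-type polynomials these equations can be solved in closed form. We determine all the cases in which the recurrence coefficients have a closed form in the degree. We allow any finite combination of arithmetic operations, solutions of linear recurrences of any order, and translations on abelian varieties. A closed form exists if and only if the Stieltjes function is a quadratic irrational, or is obtained from one of Gauss's hypergeometric continued fractions by a polynomial change of variable and a rational spectral transformation. No assumption is made on positivity, on the number or the nature of the singularities, or on the parameters.

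\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 33C47; 34M56; 12H10; 30B70
\end{abstract}

\section{Introduction}

Let $p_n(x)$, $n\geq 0$, be the monic orthogonal polynomials of a linear functional on $\C[x]$ with moments $\mu_0=1,\mu_1,\mu_2,\ldots$. They satisfy
\begin{equation}\label{rec}
xp_n=p_{n+1}+b_np_n+a_np_{n-1},\qquad a_n\neq 0\quad\text{for } n\geq1,
\end{equation}
and the formal Stieltjes function has the expansion
\[
f(x)=\sum_{k\geq0}\frac{\mu_k}{x^{k+1}}
=\cfrac{1}{x-b_0-\cfrac{a_1}{x-b_1-\cdots}}.
\]
The polynomials belong to the \emph{Laguerre--Hahn class}~\cite{M1} if
\begin{equation}\label{ric}
Wf'=Bf^2+2Vf+U
\end{equation}
for some polynomials $W\neq0$, $B$, $V$, $U$. They are \emph{semi-classical} if one can take $B=0$, which is the case studied by Laguerre~\cite{La}. His method turns~\eqref{ric} into a nonlinear recursion for $a_n$ and $b_n$. This recursion is a discrete isomonodromic deformation, and its simplest instances are discrete Painlev\'e equations~\cite{M2,V}.

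Occasionally the recursion can be solved. This happens for the classical polynomials, and for the Krall-type polynomials, whose measures are classical up to masses at the endpoints. Haine~\cite{H} showed that the latter lead to integrable cases of the Painlev\'e and Schlesinger equations, and obtained their recurrence coefficients as rational expressions in Pochhammer symbols. Our purpose is to find \emph{all} the Laguerre--Hahn families whose recurrence coefficients have a closed form. We give this term a wide meaning, modelled on the classical functions of Painlev\'e and Umemura~\cite{Um}. Sequences that agree for large $n$ are identified.

\begin{Definition}\label{def}
The \emph{explicit} sequences form the smallest set of complex sequences that contains the constants and obeys the following rules.
\begin{itemize}\itemsep=0pt
\item[(i)] Sums and products of explicit sequences are explicit, and so are quotients whose denominator does not vanish.
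\item[(ii)] If $g_n\in\GL_r(\C)$ has explicit entries and $Y_{n+1}=g_nY_n$, then the entries of $Y_n$ are explicit.
\item[(iii)] Let $\cA\subset\PP^r$ be an abelian variety. If $g_n\in\cA$ has explicit homogeneous coordinates, $Y_{n+1}=g_n+Y_n$, and all the $Y_n$ lie in an affine chart of $\PP^r$, then their affine coordinates are explicit.
\end{itemize}
\end{Definition}

Rules (i) and (ii) produce rational functions of $n$, periodic sequences, Pochhammer and $q$-Pochhammer symbols, nested sums and products, and all solutions of linear recurrences with polynomial coefficients. Rule (iii) adds the quotients of theta functions of finite-gap theory. The rules may be iterated in any order.

Two Laurent series $f$, $g$ in $1/x$ are called \emph{equivalent}, written $f\sim g$, if
\[
f=\frac{r_1g+r_2}{r_3g+r_4},\qquad r_1r_4-r_2r_3\neq0,
\]
with polynomials $r_i(x)$. These are the rational spectral transformations of~\cite{Zh}. They include multiplication of the measure by a rational function, addition of point masses, and Darboux transformations. We shall prove the following theorem.

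\begin{Theorem}\label{main}
The recurrence coefficients $a_n$, $b_n$ of a Laguerre--Hahn family are explicit if and only if one of the following holds:
\begin{itemize}\itemsep=0pt
\item[$(a)$] $f$ is algebraic of degree two over $\C(x)$;
\item[$(b)$] there are a nonconstant polynomial $\pi(x)$ and a hypergeometric series $\Phi(z)$, of type ${}_2F_1$, ${}_2F_0$, ${}_1F_1$ or ${}_0F_1$, such that
\begin{equation}\label{gauss}
f(x)\sim\frac{\Phi'}{\Phi}\left(\frac1{\pi(x)}\right).
\end{equation}
\end{itemize}
They can be obtained by rules {\rm(i)} and {\rm(ii)} alone if and only if $(b)$ holds.
\end{Theorem}

Thus every explicit Jacobi continued fraction that solves a Riccati equation comes from the fractions of Abel~\cite{Ab} or from those of Gauss. The Krall-type polynomials fall under (b) with $\pi$ of degree one. On the other hand, there is no closed form for the Freud weight ${\rm e}^{-x^4}$, nor for a Jacobi weight with three factors and generic exponents (Corollary~\ref{examples}).

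The plan is as follows. Section~\ref{sec2} places explicit sequences in a tower of difference fields. Section~\ref{sec3} contains the central step: outside case (a), a rational spectral transformation removes the whole tower, and leaves coefficients that are rational in $n$ along an arithmetic progression. Section~\ref{sec4} divides these rational solutions into three types. The Laguerre and Bessel types are treated in Section~\ref{sec5} by formal WKB expansions, and the Jacobi type in Section~\ref{sec6} by a braid group argument. Section~\ref{sec7} completes the proof.

The sufficiency of (a) and (b) is essentially known. It combines Gauss's fractions~\cite{W}, finite-gap theory~\cite{Ho,Mu}, Uvarov's formulas~\cite{Uv} and polynomial mappings~\cite{GV}. The new assertion is the necessity. Explicit continued fractions for solutions of Riccati equations have been studied by D.~and G.~Chudnovsky~\cite{CC}, Maulat and Salvy~\cite{MS} and Badziahin~\cite{Ba}, among others. The Laguerre--Hahn families of class zero, where the degrees in~\eqref{ric} are minimal, are listed in~\cite{BM,KMR}. Irreducibility theorems for individual discrete Painlev\'e equations are due to Nishioka, see~\cite{Ni} and the account in~\cite{CD}. Theorem~\ref{main} concerns recursions of arbitrary order and identifies their exceptional solutions. Finally, Castillo and Shapiro~\cite{CS} have recently classified the orthogonal polynomials that are eigenfunctions of a differential operator. These have recurrence coefficients that are eventually rational in $n$, and form a proper part of case (b).

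\section{Explicit sequences and difference fields}\label{sec2}

We begin with the orbit closure construction familiar from algebraic dynamics~\cite{BGT}.

\begin{Lemma}\label{orbit}
Given finitely many explicit sequences, there exist an integer $N\geq1$, an irreducible variety $X$ with a birational self-map $\phi$, and points $P_n\in X$, for large $n\in N\Z$, with the following properties. Put $K=\C(X)$ and $\sigma=\phi^*$.
\begin{itemize}\itemsep=0pt
\item[$(a)$] One has $\phi(P_n)=P_{n+N}$, and every tail of $(P_n)$ is Zariski dense.
\item[$(b)$] On $N\Z$, each of the given sequences, and each of its forward shifts, is the sequence of values of an element of $K$ regular at all the $P_n$.
\item[$(c)$] The fixed field of $\sigma$ is $\C$.
\item[$(d)$] There is a tower $\C(\nu)=K_0\subset K_1\subset\cdots\subset K_l=K$ with $\nu(P_n)=n/N$, $K_i=K_{i-1}(Y_i)$ and $\sigma Y_i=g_iY_i$. Here $Y_i\in G_i(K_i)$, $g_i\in G_i(K_{i-1})$, and $G_i$ is a general linear group or, if rule {\rm(iii)} is used, an abelian variety.
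\end{itemize}
\end{Lemma}

\begin{proof}
We construct possibly reducible varieties $X_i$, with smooth points $P_n$ for all large $n$, whose tails are dense. Each $X_i$ carries a birational map $\varphi$ that is a local isomorphism at $P_n$ and sends it to $P_{n+1}$. Start with $X_0=\C$ and $P_n=n$.

An application of rule (ii) or (iii) uses a sequence $g_n=g(P_n)$, where $g\colon X_{i-1}\dashrightarrow G_i$ is regular at the $P_n$. In rule (ii) we may take $Y_n$ to be a fundamental matrix. The map $(P,Y)\mapsto(\varphi P,g(P)Y)$ is a local isomorphism at each $(P_n,Y_n)$. The closures of the tails of this sequence stabilize; let $X_i$ be their limit. The map identifies the germs of $X_i$ at consecutive points of the sequence. Some of these points are smooth, by density, so all of them are.

On the last variety, each $P_n$ lies on one component, and $\varphi$ permutes the components cyclically, with some period $N$. Let $X$ be the component corresponding to $N\Z$, and let $\phi=\varphi^N$. This gives (a), (b) and (d). An invariant function is regular at some $P_n$. It then takes the same value at all later points, which proves (c).
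\end{proof}

By (c), an element algebraic over $K$ that is periodic under an extension of $\sigma$ lies in $\C$. We shall replace $\sigma$ by a positive power finitely many times, always rescaling $\nu$ so that $\sigma\nu=\nu+1$.

\begin{Lemma}\label{last}
Let $S\subset K$ be a finite set not contained in $\C(\nu)$. There are $\sigma$-stable fields $\C(\nu)\subset F\subset E\subset K$, with $F$ and $E$ algebraically closed in $K$, such that $S\subset E$, $S\not\subset F$, and one of the following holds.
\begin{itemize}\itemsep=0pt
\item[$(1)$] $E=F(\theta)$, with $\sigma\theta=c\theta$ or $\sigma\theta=\theta+c$, $c\in F$. The only $\sigma$-periodic places of $E/F$ are $\theta=0,\infty$ in the first case, and $\theta=\infty$ in the second.
\item[$(2)$] $E$ is the function field of a smooth projective $F$-variety, on which $\sigma$ acts biregularly without periodic divisors. This case occurs only if rule {\rm(iii)} is used.
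\end{itemize}
\end{Lemma}

\begin{proof}
Consider first any $\sigma$-stable subfield $F(\theta)$ of $K$, with $\theta$ transcendental over $F$ and $\sigma\theta$ as in (1). Another periodic place would give a monic polynomial $P=\theta^d+P_1\theta^{d-1}+\cdots+P_d$ with $\sigma P/P\in F$, and with $P_d\neq0$ in the first case. Then $\theta^d/P_d$, respectively $\theta+P_1/d$, would be a nonconstant invariant. This proves the assertion on places.

If $F$ is algebraically closed in $K$, the algebraic closure of $F(\theta)$ in $K$ has a finite $\sigma$-stable branch locus. It is therefore a cover of $\PP^1$ branched at most over $0,\infty$, respectively over $\infty$, and it is again of the form (1). In particular $\C(\nu)$ is algebraically closed in $K$.

Let $\widetilde K_i$ be the algebraic closure of $K_i$ in $K$. Take the least $i$ with $S\subset\widetilde K_i$, so that $i\geq1$, and put $E=\widetilde K_i$.

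Suppose that $G_i$ is linear. Then $K_i/K_{i-1}$ is a Picard--Vessiot extension. Its Galois group is a linear algebraic group over $\C$ with fixed field $K_{i-1}$~\cite[Chapter~1]{PS}. The Lie algebra acts on $E$ by derivations, with common kernel $\widetilde K_{i-1}$, and is spanned by the Lie algebras of subgroups $H$ isomorphic to $\C^*$ or $\C$. Choose $H$ whose derivation does not annihilate $S$. By Hilbert's Theorem~90, $K_i=K_i^H(\theta)$, with $H$ acting on $\theta$ by dilations or translations. Since $H$ commutes with $\sigma$, either $\sigma\theta/\theta$ or $\sigma\theta-\theta$ lies in $K_i^H$. Taking for $F$ the algebraic closure of $K_i^H$ in $K$ gives (1).

Suppose that $G_i=\cA$ is abelian. Let $F=\widetilde K_{i-1}$, and let $X'\subset\cA_F$ be the locus of $Y_i$. If $Z\subset X'$ is closed, nonempty and $\sigma$-stable, then the subvariety $Z_0=Y_i-Z$ of $\cA_E$ is $\sigma$-invariant. Hence it is defined over $\C$. The closed condition $y-Z\subset Z_0$ holds for $y=Y_i$, so it holds on $X'$. This gives $\dim X'\leq\dim Z$, that is, $Z=X'$. Consequently $X'$ is smooth, its normalization in $E$ is unramified, and (2) holds.
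\end{proof}

Now let $a_n$, $b_n$ be explicit and let $f$ satisfy~\eqref{ric}. Put $a_0=1$ and consider the tails
\[
m_n=\frac{a_n}{x-b_n-m_{n+1}}=O(1/x),\qquad m_0=f.
\]
They are all equivalent to $f$, and they are irrational. Their coefficients are polynomials in the $a_{n+j}$, $b_{n+j}$. Thus Lemma~\ref{orbit} gives a series $m\in K((1/x))$ with value $m_n$ at $P_n$. We call it the \emph{generic tail}. Let $\sigma$ act on series through their coefficients. Multiplying $N$ consecutive matrices $\left(\begin{smallmatrix}x-b_n&-a_n\\1&0\end{smallmatrix}\right)$, we get $T\in\GL_2(K[x])$ with
\begin{equation}\label{T}
T\begin{pmatrix}m\\1\end{pmatrix}=\mu\begin{pmatrix}\sigma m\\1\end{pmatrix},\qquad \deg_x\mu=-N<0.
\end{equation}

\begin{Lemma}\label{tail}
The generic tail is either quadratic over $K(x)$, or is not algebraic of degree at most two and satisfies a Riccati equation over $K(x)$.
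\end{Lemma}

\begin{proof}
Suppose that $Wm_n'=B_nm_n^2+C_nm_n+D_n$, with $W$, $B_n$, $C_n$ of degree at most $r$. Then $\deg D_n\leq r-1$, and $m_{n+1}$ satisfies an equation of the same form with
\[
B_{n+1}=D_n/a_n,\qquad C_{n+1}=-C_n-2(x-b_n)D_n/a_n.
\]
So $r$ does not depend on $n$, as Laguerre observed. The series $Wm'$ and $x^jm^i$, $j\leq r$, $i\leq2$, are linearly dependent at every $P_n$, hence over $K$. Finally, $m$ is not rational, since no $m_n$ is.
\end{proof}

\section{Laguerre's system and descent to rational coefficients}\label{sec3}

In this section $k$ denotes a $\sigma$-stable field with $\C(\nu)\subset k\subset K$. We call $m\in k((1/x))$ \emph{admissible} if it satisfies a Riccati equation over $k(x)$, is not algebraic of degree at most two, and satisfies~\eqref{T} for some $T\in\GL_2(k[x])$ and some $N\geq1$.

\begin{Theorem}\label{descent}
Every admissible series over $K$ is equivalent, over $K(x)$, to a series with coefficients in $\C(\nu)$ that is admissible for a power of $\sigma$.
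\end{Theorem}

Let $m$ be admissible over $k$. Its Riccati equation is unique. It expresses that the line spanned by $(m,1)^{\mathsf T}$ is stable under a connection $\nabla=\dd/\dd x-A$ on $M=k(x)^2$, with $\tr A=0$. By uniqueness, and since $\det T$ does not depend on $x$,
\begin{equation}\label{comp}
\sigma A=T'T^{-1}+TAT^{-1}.
\end{equation}
In other words, $\nabla$ commutes with the semilinear map $T^{-1}\sigma$ of $M$, which we also denote by $\sigma$. A point is called \emph{apparent} if $\nabla$ becomes regular there after a gauge transformation and a twist by a connection of rank one.

\begin{Lemma}\label{formal}
$(a)$ Over $k((1/x))$, and over its ramified extensions, $M$ has exactly two $\sigma$-stable lines $\ell_\pm$, with slopes $m_+=m$ and $m_-$. They are $\nabla$-stable. They carry formal solutions of the form
\begin{equation}\label{infty}
{\rm e}^{\pm q(x)}x^{\mp N\nu+\alpha_\pm}\times(\text{Laurent series in }1/x),\qquad q\in x\C[x],\quad\alpha_\pm\in\C.
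\end{equation}

$(b)$ The finite poles of $A$ lie in $\C$. So do the exponents, and the coefficients of the exponential parts, at these poles.

$(c)$ The differential Galois group of $\nabla$ is $\mathrm{SL}_2$, and $m_+$, $m_-$ are algebraically independent over $k(x)$.
\end{Lemma}

\begin{proof}
In a basis beginning with $(m,1)^{\mathsf T}$, the matrix $T$ is triangular, with diagonal entries of degrees $-N$ and $N$. The other stable lines are given by an equation $\sigma t=\lambda t+\beta$ with $\deg\lambda\neq0$. This has exactly one solution, by contraction. In a basis adapted to the two lines, the off-diagonal entries of $A$ satisfy $\sigma t=\lambda^{\pm1}t$, so they vanish. The diagonal entries satisfy $\sigma y_\pm-y_\pm=\mp N/x+O(x^{-2})$. This proves (a).

By~\eqref{comp}, $\sigma$ permutes the finite poles of $A$, so they lie in $\C$. At such a pole, with local coordinate $z$, consider the pairs $(q,\alpha)$ for which there is a formal solution ${\rm e}^qz^\alpha(v_0+v_1z^{1/2}+\cdots)$ with $v_0\neq0$. They form a finite $\sigma$-stable set, which gives (b).

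The exponents of a $\nabla$-stable line over $\overline k(x)$ would add up to an integer, whereas by (a) and (b) their sum lies in $\pm N\nu+\C$. So the Galois group is irreducible. By~\eqref{infty} it contains the torus with eigenlines $\ell_\pm$. It is not the normalizer of this torus, since $m$ is not quadratic. Hence it is $\mathrm{SL}_2$, which is transitive on pairs of distinct lines.
\end{proof}

We shall use two standard facts about lattices. First, the lattices of $M$ at a discrete valuation, up to scaling, are the vertices of a tree. If an automorphism of the tree has a bounded orbit, its square fixes a vertex~\cite{Se}. Second, on a regular scheme of dimension two, lattices along the prime divisors, almost all standard, define a vector bundle. Its sections are the vectors lying in all these lattices.

\begin{Lemma}\label{down}
Suppose that an admissible series over $K$ is equivalent to $\widetilde m\in k((1/x_1))$, where $x_1\in\C[x]$ is nonconstant. Then $\widetilde m$ is equivalent over $k(x_1)$ to a series in $1/x_1$ that is admissible for $\sigma^2$.
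\end{Lemma}

\begin{proof}
The fields $k((1/x_1))$ and $K(x)$ are linearly disjoint over $k(x_1)$. So the Riccati equation of $\widetilde m$, and the M\"obius relation between $\widetilde m$ and $\sigma\widetilde m$, are defined over $k(x_1)$.

We choose a lattice class at each finite place of $k(x_1)$. If the place lies under no pole of $A$ and no critical point of $x_1$, we take the unique class on which the projectivized connection is regular. The remaining places are finitely many points of $\C$. There $\sigma$ has bounded orbits on the tree, since it fixes a lattice over $K(x)$, and we take a class fixed by $\sigma^2$. In a basis of the resulting $k[x_1]$-module, the matrix of $\sigma^2$ is a scalar multiple of an element of $\GL_2(k[x_1])$. The sign of the degree in~\eqref{T} is unchanged, because it can be read from the ratio of the multipliers on $\ell_+$ and $\ell_-$.
\end{proof}

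Let $v$ be a discrete valuation of $k$, trivial on $\C$. Extend it to $k(x)$ by the Gauss norm, and let $H$ be the completion. We call $v$ \emph{good} if $M$ has a $\nabla$-stable lattice at $v$, and \emph{bad} otherwise.

A cyclic vector brings $\nabla$ to the form $\psi''=Q\psi$, up to a twist by half a logarithmic derivative. If $v$ is bad, then $|Q|>1$. In this case the equation
\begin{equation}\label{wkb}
Q=\eta^2+\eta^{1/2}\bigl(\eta^{-1/2}\bigr)''
\end{equation}
has, by contraction, a solution $\eta=\sqrt Q\,(1+o(1))$ in $H(\sqrt Q)$. The functions $\eta^{-1/2}\exp(\pm\int\eta)$ define two nonisomorphic $\nabla$-stable lines over $H(\sqrt Q)$. There are no others, and we call them the \emph{WKB lines}. If $v$ is also $\sigma$-invariant, we may assume, after squaring $\sigma$, that it preserves both. Then
\begin{equation}\label{shift}
\sigma\eta-\eta=\frac{\lambda'}{2\lambda},
\end{equation}
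where $\lambda\in H(\sqrt Q)^*$ is the ratio of the multipliers of $T$ on the two lines. We also note:
\begin{equation}\label{elliptic}
\text{if $\sqrt Q\notin H$, then $\sigma^2$ fixes a lattice class at $v$.}
\end{equation}
Indeed, the endomorphisms of $M\otimes H$ that preserve the two lines then form a field, normalized by $\sigma$. Its ring of integers preserves one lattice class if the field is unramified over $H$, and two if it is ramified.

\begin{Lemma}\label{unique}
If $v$ is good and trivial on $\C(\nu)$, then the $\nabla$-stable lattice at $v$ is unique up to scaling.
\end{Lemma}

\begin{proof}
By Lemma~\ref{formal} and the formal classification of connections, at each singular point, including $\infty$, there is a $k[[z]]$-lattice on which $\nabla=\dd/\dd z-z^{-r}B(z)$, with one of the following forms:
\begin{itemize}\itemsep=0pt
\item $r=1$;
\item $r\geq2$, and $B$ is diagonal with distinct entries at $z=0$;
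\item $r\geq2$, and the discriminant of $B$ has a simple zero at $z=0$.
\end{itemize}
In each case the characteristic polynomial of $B$ modulo $z^r$ has coefficients in $\C(\nu)$.

These lattices and a stable lattice at $v$ define a vector bundle on $\PP^1$ over the valuation ring. On its special fibre, the connection has poles of order at most $r$, with the same characteristic polynomials modulo $z^r$. Suppose that this connection has a stable line subbundle. Its local connection form is $z^{-r}b(z)$, where $b$ is a root of the characteristic polynomial modulo $z^r$. In the third case there is no such root. In the other two, the residue is one of the exponents of $\nabla$. So the sum of the residues lies in $\pm N\nu+\C$, and cannot be an integer.

Thus every stable lattice has irreducible reduction. Two stable lattices that are not proportional would produce a stable line in the reduction of one of them.
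\end{proof}

Next we attach to $m$ an invariant of its equivalence class. Let $\mathfrak g$ be the space of traceless endomorphisms of $M$. The involution equal to $\pm1$ on $\ell_\pm$ is
\[
h=\begin{pmatrix}g_2&-2g_3\\2g_1&-g_2\end{pmatrix},\qquad
(g_1,g_2,g_3)=\frac{(1,\ m_++m_-,\ m_+m_-)}{m_+-m_-},\qquad g_2^2-4g_1g_3=1.
\]
The map $Z\mapsto\tr(Zh)$ identifies $(\mathfrak g,\nabla)$ with the span of $g_1$, $g_2$, $g_3$, equipped with $\dd/\dd x$. Let $\cG\subset K((1/x))$ be their span over $K(x)$. It depends only on the equivalence class of $m$. We say that $\cG$ is \emph{defined over} a field $F\supset\C(\nu)$ if it is spanned by elements of $F((1/x))$.

\begin{Lemma}\label{field}
$(a)$ There is a finite set $S\subset K$ such that $\cG$ is defined over $F$ if and only if $S\subset F$.

$(b)$ If $\cG$ is defined over a field $F$ algebraically closed in $K$, then $m$ is equivalent to a series with coefficients in $F$.
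\end{Lemma}

\begin{proof}
(a) The exponents of $\cG$ lie in $\C(\nu)$. Fix representatives of $\C(\nu)/\Z$, including $0$. They determine the canonical lattice of Deligne and Malgrange~\cite{De,Ma}. This is a vector bundle on $\PP^1$ with generic fibre $\cG$, and its formation commutes with extension of the constants. Its sections with a pole of order at most $j$ at $\infty$ form a finite-dimensional $K$-space $\cG_j\subset K((1/x))$, which spans $\cG$ when $j$ is large. Therefore $\cG$ is defined over $F$ if and only if $\cG_j$ is. This holds if and only if $F$ contains the coefficients of the reduced echelon basis of $\cG_j$. These coefficients generate a finitely generated field, and we let $S$ be a set of generators.

(b) Choose a basis $g$ of $\cG$ in $F((1/x))$. By Lemma~\ref{formal}(c), its ideal of relations over $K(x)$ is generated by $\mathsf q(g)-1$, where $\mathsf q$ is a quadratic form equivalent to $g_2^2-4g_1g_3$. By linear disjointness $\mathsf q$ is defined over $F(x)$. Since $F(x)$ is algebraically closed in $K(x)$, the two forms have the same discriminant over $F(x)$. So $\mathsf q$ is the squaring map on the pure elements of a quaternion algebra over $F(x)$.

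This algebra splits over $K(x)$. As $K/F$ is a regular extension, all its residues vanish, and by Faddeev's exact sequence~\cite[Section~6.4]{GS} its class comes from $F$. It also splits over $F((1/x))$, where $\mathsf q$ represents $1$. Hence it is split. We can therefore choose the basis $\widetilde g$ in $F((1/x))$ with $\widetilde g_2^2-4\widetilde g_1\widetilde g_3=1$. The orthogonal group of this form is $\{\pm1\}\times\mathrm{PGL}_2$, so $m$ is equivalent to one of the series $(\widetilde g_2\pm1)/(2\widetilde g_1)$.
\end{proof}

\begin{Lemma}\label{complete}
Let $m$ be admissible over $E$. Suppose that $E$ is the function field of a smooth projective curve $\Gamma$ with field of constants $F'\supset\C(\nu)$, and that all the places of $E/F'$ are good. Then $\cG$ is defined over $F'$.
\end{Lemma}

\begin{proof}
The stable lattices, together with the local lattices in the proof of Lemma~\ref{unique}, define a vector bundle $\mathcal E$ on $\Gamma\times\PP^1$. The recursion that diagonalizes $\nabla$ formally at $x=\infty$ divides only by the difference of the eigenvalues of $B(0)$, shifted by integers when $r=1$. These are nonzero elements of $\C(\nu)$. So $h$ is a section of $\operatorname{End}\mathcal E$ on the whole formal neighbourhood of $\Gamma\times\{\infty\}$.

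By the theorem on formal functions, the space of traceless endomorphisms of $\mathcal E$ over $\Gamma_{F'(x)}$ is nonzero. It is $\nabla$-stable, so it spans $\mathfrak g$, which is irreducible by Lemma~\ref{formal}(c). For $Z$ in this space, the coefficients of $\tr(Zh)$ are regular functions on $\Gamma$. They therefore lie in $F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent}]
By Lemmas~\ref{field} and~\ref{down}, it suffices to show that $S\subset\C(\nu)$. Suppose not, and take $F\subset E$ as in Lemma~\ref{last}. By the same two lemmas we may assume that $m$ is admissible over $E$. We shall prove that $\cG$ is defined over $F$, contradicting $S\not\subset F$.

\emph{Case $(2)$.} The bad prime divisors form a finite $\sigma$-stable set, so there are none. Let $d$ be the transcendence degree of $E/F$. Let $F'$ be the algebraic closure in $E$ of $F(w_1,\ldots,w_{d-1})$, where the $w_i$ are the ratios of $d$ general hyperplane sections. A place of $E/F'$ is either a prime divisor of the variety, or is centred at a base point of these sections. The coefficients of $A$ are regular at the base points. So all the places of $E/F'$ are good, and $S\subset F'$ by Lemma~\ref{complete}. Since the $w_i$ are general, the elements of $S$ have zero differential over $F$, and lie in $F$.

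\emph{Case $(1)$.} The bad places of $E/F$ form a finite $\sigma$-stable set, so each of them is $\sigma$-invariant. Let $v$ be one. Replacing $\theta$ by $1/\theta$ if necessary, we have $H=F(x)((1/\theta))$. We claim that $\sqrt Q\notin H$. Otherwise
\[
\eta=\eta_0\theta^j+\eta_1\theta^{j-1}+\cdots,\qquad j\geq1,\quad\eta_i\in F(x),\quad\eta_0\neq0.
\]
The right side of~\eqref{shift} is $\lambda_0'/(2\lambda_0)+O(1/\theta)$, with $\lambda_0\in F(x)^*$.

If $\sigma\theta=c\theta$, then $\eta_0\theta^j$ is invariant, which is impossible. If $\sigma\theta=\theta+c$, then $\eta_0\in\C(x)$, and $\sigma\eta_1-\eta_1+jc\eta_0$ equals $0$ or $\lambda_0'/(2\lambda_0)$. The differential $\eta_0\,\dd x$ has a pole at some point of $\PP^1(\C)$. Let $L$ be the functional that extracts a coefficient of the polar part there, chosen so that $L(\eta_0)\neq0$. Since $L(\lambda_0'/\lambda_0)\in\Z$, the element $\xi=jL(\eta_0)\theta+L(\eta_1)$ satisfies $\sigma\xi-\xi\in\frac12\Z$. Hence $\xi\in\C(\nu)\subset F$, which is absurd. The claim follows.

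After squaring $\sigma$, we now have a $\sigma$-equivariant choice of lattice classes at all the places of $F(x)(\theta)$ over $F(x)$. At the bad places it is given by~\eqref{elliptic}, and at the good ones by Lemma~\ref{unique}. At the places that do not come from $E/F$ we take the standard class. Almost all these classes are standard. They define a bundle $\mathcal O(a)\oplus\mathcal O(b)$ on the $\theta$-line over $F(x)$, and $\sigma$ acts on its projectivization.

If $a\neq b$, the summand of larger degree is a $\sigma$-stable line over $E(x)$, contrary to Lemma~\ref{formal}. So $a=b$, and in a suitable basis $T$ is a scalar multiple of a matrix over $F(x)$. The dilations, respectively translations, of $\theta$ by complex numbers commute with $\sigma$. In this basis they therefore preserve $\ell_+$ and $\ell_-$. Thus both slopes have coefficients in $F$, and $\cG$ is defined over $F$.
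\end{proof}

\section{Rational coefficients and the three asymptotic types}\label{sec4}

This section and the next two prove the following result.

\begin{Theorem}\label{seeds}
Every admissible series over $\C(\nu)$ is equivalent to $(\Phi'/\Phi)(1/\pi(x))$, with $\pi\in\C[x]$ and $\Phi$ as in Theorem~{\rm\ref{main}}. The parameters of $\Phi$ are affine functions of $\nu$. In the lower parameter, when there is one, the coefficient of $\nu$ is positive.
\end{Theorem}

If $m$ is equivalent to a series in $1/x_1$, with $x_1\in\C[x]$, then $\deg x_1$ divides $2N$, the degree of the ratio of the multipliers on $\ell_\pm$. Take $x_1$ of maximal degree as a new variable and apply Lemma~\ref{down}. We may then assume that $m$ is \emph{primitive}, meaning that no such $x_1$ has degree greater than one.

Let $\Omega$ be an algebraic closure of $\C(x)$. For $x'\in\Omega\setminus\C$, let $M(x')$ be the difference module over $\Omega(\nu)$ with matrix $T(x',\nu)$.

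\begin{Lemma}\label{prim}
$(a)$ For any field of constants $\Omega'\supset\C(x)$, no power of $\sigma$ has a stable line in $M$ over $\Omega'(\nu)$.

$(b)$ Let $\chi\in\C[x]$ be nonconstant. If $\chi(x')=\chi(x)$ and $M(x')\simeq M(x)$, then $x'=x$.
\end{Lemma}

\begin{proof}
(a) By the Nullstellensatz we may take $\Omega'=\Omega$, which embeds in the field of Puiseux series in $1/x$. The line would be $\ell_+$ or $\ell_-$, whose slopes are transcendental.

(b) Consider the stabilizer of the isomorphism class of $M(x)$ in $\operatorname{Gal}(\Omega/\C(\chi))$. By L\"uroth's theorem its fixed field is $\C(x_1)$, where $x_1$ is a polynomial in $x$. By (a), the endomorphisms of $M(x)$ are scalars. The obstruction to descending $M(x)$ to $\C(x_1)(\nu)$ thus lies in the Brauer group of $\C(x_1)$, which is zero by Tsen's theorem. So in some basis $T$ depends only on $x_1$ and $\nu$. By uniqueness, the slope of $\ell_+$ in this basis is a series in $1/x_1$. Hence $\deg x_1=1$.
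\end{proof}

We now let $\nu$ tend to infinity. Put $\eps=\nu^{-1/2}$. Note that $\sigma g/g=1+O(\eps^2)$ for every nonzero Laurent series $g$ in $\eps$.

\begin{Lemma}\label{types}
The place $\nu=\infty$ is bad, and there $\eta=\eta_0(x)\nu^\kappa+O(1)$ with $\kappa\in\{\frac12,1\}$. Replace $\sigma$ by a power and multiply $T$ by a suitable element of $\C(\nu)$. Then there are a nonconstant polynomial $\chi\in\C[x]$ and a lattice $\Lambda$ over $\C(x)[[\eps]]$, in a basis of which one of the following holds.
\begin{itemize}\itemsep=0pt
\item \emph{Jacobi type:} $\kappa=1$ and $T=T_0+O(1/\nu)$, with $\tr T_0=\chi$ and $\det T_0=1$.
\item \emph{Bessel type:} $\kappa=1$ and $T=T_0+O(1/\nu)$, with $\tr T_0=\chi$, $\det T_0=0$ and $\eta_0=\pm\chi'/\chi$.
\item \emph{Laguerre type:} $\kappa=\frac12$ and $T=1+\eps J+O(\eps^2)$, where $J$ has eigenvalues $\pm\sqrt\chi$ and $\eta_0=\pm2(\sqrt\chi)'$.
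\end{itemize}
In the first two types, $\Lambda$ is defined over $\C(x)[[1/\nu]]$.
\end{Lemma}

\begin{proof}
The bad finite places of $\C(\nu)$ form a finite set stable under $\nu\mapsto\nu+1$, so there are none. Suppose that $\nabla$ has a pole of order at most $e$ on some lattice at $\nu=\infty$. Together with stable lattices at the finite places, this lattice defines a bundle $\mathcal O(a)\oplus\mathcal O(b)$ on the $\nu$-line over $\C(x)$, with $a\geq b$. We obtain a basis in which $A$ has entries in $\C(x)[\nu]$, with
\begin{equation}\label{degrees}
\deg_\nu A_{11},\ \deg_\nu A_{22}\leq e,\qquad\deg_\nu A_{12}\leq e+a-b,\qquad\deg_\nu A_{21}\leq e-a+b.
\end{equation}
Irreducibility gives $a-b\leq e$. If $e=0$, then $A$ does not depend on $\nu$, contrary to~\eqref{infty}. So the place $\nu=\infty$ is bad, and the leading term of $\eta$ is $\eta_0\nu^\kappa$ with $2\kappa$ a positive integer. Since the right side of~\eqref{shift} is $O(1)$, we have $\kappa\leq1$.

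Any lattice $\Lambda$ combines with $\C((\eps))[x]^2$ to give a locally free module over $\C[[\eps]][x]$. If $T$ is integral on $\Lambda$, it is integral on this module. Therefore the characteristic polynomial of $T_0$, or that of $J$ when $T_0=1$, has coefficients in $\C[x]$. Also, in any basis the leading coefficient of $\det T$ is a constant.

If $\kappa=1$ and $\eta_0\notin\C(x)$, the extension $H(\sqrt Q)/H$ is unramified. Take the lattice in~\eqref{elliptic} and normalize $\det T_0=1$. By~\eqref{shift} the eigenvalues of $T_0$ are nonconstant. This is the Jacobi type.

If $\kappa=1$ and $\eta_0\in\C(x)$, the WKB lines are defined over $H$. Let $\Lambda$ be spanned by a vector on each, and normalize the larger multiplier to be a unit. The eigenvalues of $T_0$ are rational and integral over $\C[x]$, so they are polynomials. Their product is constant. If it were nonzero, both would be constant, and~\eqref{shift} would give $\eta_0=0$. So they are $\chi$ and $0$. The leading coefficient of $\lambda^{\pm1}$ is then a constant times $\chi^2$, and~\eqref{shift} gives $\eta_0$.

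If $\kappa=\frac12$, the extension $H(\sqrt Q)=H(\eps\eta_0)$ is ramified. Choose conjugate vectors on the WKB lines; their span descends to a lattice $\Lambda$ over $\C(x)[[\eps]]$. The two multipliers are conjugate. After squaring $\sigma$, they have the same leading term, which is a constant times an integral power of $\nu$. Once normalized, they are $1\pm\eps\varrho+O(\eps^2)$. Then~\eqref{shift} gives $\eta_0=2\varrho'$, and we put $\chi=\varrho^2=-\det J$.
\end{proof}

Theorem~\ref{seeds} follows from Propositions~\ref{confluent} and~\ref{jacobi} below. They show that, apart from apparent points, $\nabla$ has one of the following sets of singularities:
\begin{itemize}\itemsep=0pt
\item at most three regular singular points, one of them at $\infty$;
\item a finite regular singular point, and an unramified irregular point of slope $1$ at $\infty$;
\item a regular singular point at $\infty$, and a finite irregular point of slope $1$ or $\frac12$.
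\end{itemize}
An irreducible connection of rank two with such singularities is hypergeometric, up to a twist of rank one. This is Riemann's theorem and its confluent form~\cite[Section~3.7]{Ka}. By Lemma~\ref{formal}, the affine change of variable that normalizes it has complex coefficients. The line $\ell_+$ carries a formal solution at $x=\infty$. This solution is accordingly a series ${}_2F_1$, ${}_2F_0$, ${}_1F_1$ or ${}_0F_1$ in $1/x$. By~\eqref{infty}, its parameters are affine in $\nu$, and its lower parameter, if any, lies in $2N\nu+\C$.

\section{The Laguerre and Bessel types}\label{sec5}

\begin{Proposition}\label{confluent}
Let $m$ be primitive, of Laguerre or Bessel type. After a translation of $x$, all points other than $0$ and $\infty$ are apparent. In the Laguerre type, $0$ is regular singular, and $\infty$ is unramified of slope $1$. In the Bessel type, $\infty$ is regular singular, and $0$ has slope $1$ or $\frac12$.
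\end{Proposition}

We first reduce $\nabla$ to a scalar equation that is polynomial in $\nu$. Since $\kappa\leq1$, we can take $e=1$ in~\eqref{degrees}. If $a-b=1$, then $A_{21}\in\C(x)$. If $a=b$, the coefficient of $\nu$ in $A$ has its eigenvalues in $\C(x)$, and making it triangular again gives $A_{21}\in\C(x)$. The trace of $A$ is polynomial in $\nu$ and is a logarithmic derivative in $x$, so it also lies in $\C(x)$. The first basis vector is cyclic. After a twist independent of $\nu$, it brings $\nabla$ to the form
\begin{equation}\label{scalar}
\psi''=Q\psi,\qquad Q=\eta_0^2\nu^{2\kappa}+\cdots\in\C(x)[\nu].
\end{equation}

\begin{Lemma}\label{ordinary}
If $c\in\C$ and $\chi(c)\neq0$, then $c$ is apparent and $\chi'(c)\neq0$.
\end{Lemma}

\begin{proof}
Let $z=x-c$ and $R=\C[[z,\eps]]$. Inside $\C((\eps))((z))$ we have
\begin{equation}\label{weier}
\operatorname{Frac}R\cap\C[\nu]((z))\subset\C((z))(\nu).
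\end{equation}
Indeed, by Weierstrass preparation an element of the left side has a denominator in $\C[[z]][\eps]$. Its numerator lies in $R$ and has bounded degree in $\eps$. So the element is rational in $\eps$, and it is even in $\eps$.

Consider the free $R$-module defined by $\Lambda$, as in the proof of Lemma~\ref{types}. Since $\chi(c)\neq0$, we may take $T_0$, respectively $J$, to be diagonal. The equations for stable lines $(1,t)^{\mathsf T}$ and $(t,1)^{\mathsf T}$, with $t\in\eps R$, are then solved by $\eps$-adic contraction. In the Laguerre type one first divides them by $\eps$, and uses that $\sigma-1$ raises the order in $\eps$ by two. Thus $T$ is diagonalizable over $R$.

At $z=0$, the ratio $\lambda$ of the multipliers either has nonzero order in $\eps$, or equals $1\pm2\sqrt{\chi(c)}\,\eps+\cdots$. Looking at the leading coefficient in $z$, we see that $\sigma t=\lambda^{\pm1}t$ has no nonzero solution in $\C((\eps))((z^{1/2}))$. So the two lines are the only $\sigma$-stable lines over this field, and they are $\nabla$-stable. The same holds for $\sigma^2$.

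Suppose that $c$ is not apparent. Then $\nabla$ has one or two stable lines over $\C(\nu)((z))$, or over $\C(\nu)((z^{1/2}))$ in the ramified irregular case. These lines are $\sigma^2$-stable. For one of them, $\psi'/\psi$ has coefficients in $\C[\nu]$. In the regular case this is the Frobenius solution with the larger exponent, and in the irregular case it is either formal solution. The reason is that, by Lemma~\ref{formal}(b), the recursion for the coefficients divides only by complex numbers. This line is one of the two lines over $R$. By~\eqref{weier} it is defined over $\C((z))(\nu)$, contrary to Lemma~\ref{prim}(a). So $c$ is apparent.

Equation~\eqref{scalar} now has a fundamental matrix $\Psi(z)$ of determinant $1$, with entries in $z^\rho\C[\nu]((z))$, where $2\rho\in\Z$. Suppose that $\chi'(c)=0$. Choose a local coordinate $z'\neq z$ with $\chi(c+z')=\chi(c+z)$. The matrix
\[
G=\Psi(z')\Psi(z)^{-1}
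\]
has entries in $\C[\nu]((z))$. Since $(\sigma\Psi)^{-1}T\Psi$ does not depend on $z$, we have $\sigma(G)T(z)=T(z')G$.

On the other hand, compute $G$ in the diagonalizing basis. The two connection forms $y_\pm$ lie in $R[1/(z\eps)]$. They have at most a simple pole at $z=0$, with constant residue. Their only term with a negative power of $\eps$ is $\pm\eta_0\nu^\kappa$. The integral of this term from $z$ to $z'$ is zero, because $\eta_0$ has the primitive $\pm\log\chi$ or $\pm2\sqrt\chi$. So $\exp\int_z^{z'}y_\pm\in R$, and $G$ has entries in $\operatorname{Frac}R$. By~\eqref{weier}, $G$ is rational in $\nu$. Hence $M(c+z')\simeq M(x)$ over $\C((z))(\nu)$, and so over $\Omega(\nu)$. This contradicts Lemma~\ref{prim}(b).
\end{proof}

All the critical points of $\chi$ are therefore zeros of $\chi$. After a translation, $\chi$ is a multiple of $x^d$.

It remains to study the points $0$ and $\infty$. Near one of them, let $s$ be a negative rational power of a local coordinate. Write~\eqref{scalar} in the normal form $\delta^2\psi=Q\psi$, with $\delta=s\,\dd/\dd s$. Give $s$ and $\nu$ weight one, and put $u=s/\nu$. If the highest weight occurring in $Q$ is positive, then~\eqref{wkb}, with $\delta$ in place of $\dd/\dd x$, has a solution
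\[
\eta=\sum_w\nu^w\eta_{[w]}(u).
\]
The weights $w$ decrease to $-\infty$, and the $\eta_{[w]}$ lie in a fixed finite extension $\mathbb L$ of $\C(u)$.

\begin{Lemma}\label{exact}
For $w\neq0,1$, we have $\eta_{[w]}\in\delta\mathbb L$.
\end{Lemma}

\begin{proof}
On these series $\delta=u\,\dd/\dd u$ and $\sigma=\exp\partial_\nu$, where $\partial_\nu(\nu^wg)=\nu^{w-1}(wg-\delta g)$. As in~\eqref{shift}, $\sigma\eta-\eta=\delta\lambda/(2\lambda)$. Writing $\lambda=\nu^j\lambda_0(u)(1+\cdots)$, we see that the right side is independent of $\nu$ modulo the image of $\delta$. Modulo this image, $\sigma$ simply replaces $\nu^w$ by $(\nu+1)^w$. So the class of $\eta$ is an affine function of $\nu$.
\end{proof}

We apply this through an elementary criterion. Let $P(u)$ be a nonconstant polynomial with simple nonzero roots, let $\gamma\in\mathbb Q$, and let $D(u)$ be a polynomial. If $u^\gamma D/\sqrt P\in\delta\mathbb L$, then, taking traces, there is a primitive of the form $u^\gamma\sqrt P$ times a rational function. This rational function has no pole other than $0$ and $\infty$. Hence $D$ is a finite sum
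\begin{equation}\label{crit}
D=\sum_{j\in\Z}c_ju^j\left((\gamma+j)P+\tfrac12\delta P\right).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{confluent}]
We write the equation with the derivation $x\,\dd/\dd x$; passing to a power of $x$ only multiplies $Q$ by a constant. If the polynomial $q$ in~\eqref{infty} has degree $e>0$, then~\eqref{wkb} gives
\begin{equation}\label{Qinf}
Q=(xq')^2-2xq'(N\nu+\alpha)+O(x^{e-1}),\qquad\alpha\in\C,\quad x\to\infty.
\end{equation}
If $q=0$, then $Q$ is bounded at $x=\infty$.

\emph{Laguerre type.} Here $Q=cx^d\nu+Q_0(x)$ with $c\neq0$. Suppose that $Q_0$ has a pole of order $e>0$ at $0$. Take $s=x^{-d-e}$. The leading term of $\eta$ is $\nu^{\gamma+1/2}u^\gamma\sqrt P$, where $P=c_1+c_2u$, $c_1c_2\neq0$, and $\gamma=-d/(2d+2e)\in(-\frac12,0)$. By Lemma~\ref{exact}, \eqref{crit} holds with $D=P$. Its summands are multiples of
\begin{equation}\label{linear}
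c_1(\gamma+j)u^j+c_2\left(\gamma+j+\tfrac12\right)u^{j+1},
\end{equation}
and both coefficients are nonzero. So only $j=0$ occurs, and this summand is not proportional to $P$. Hence $0$ is regular singular.

At $\infty$, formula~\eqref{Qinf} shows that $\deg q=d$ and that $Q_0$ has degree $2d$. Take $s=x^d$. Suppose that $Q_0\notin\C((1/s))$, and let $s^\beta$, $\beta<2$, be its highest term with $\beta\notin\Z$. The highest term of nonintegral weight in $\eta$ is a multiple of $\nu^{\beta-1}u^\gamma/\sqrt P$, with $P$ linear as before and $\gamma=\beta-\frac12$. So $1$ is a combination of the expressions~\eqref{linear}. Their second coefficients are nonzero. The largest $j$ that occurs is therefore $-1$, and the smallest satisfies $\gamma+j=0$. This forces $\beta=\frac32$.

If this happens, $d$ is even. In the variable $X=x^{d/2}$, the equation reads
\[
\psi_{XX}=\bigl(c'\nu+c''X^2+c'''X+o(X)\bigr)\psi,
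\]
where the term $o(X)$ does not depend on $\nu$. Replace $s$ by $(X+c'''/(2c''))^2$, which is still a polynomial of degree $d$ in $x$. This removes the term $s^{3/2}$, and the argument above applies again. So in all cases $Q\in\C((1/s))[\nu]$, for a polynomial $s$ of degree $d$. The formal solutions $\delta\psi/\psi$ at $\infty$ are then series in $1/s$, and primitivity gives $d=1$.

\emph{Bessel type.} Here $Q=d^2\nu^2+Q_1(x)\nu+Q_0(x)$. Suppose that $q\neq0$, say $xq'=cx^e+\cdots$. Consider the valuation of $\C(x,\nu)$ with $|x|^e=|\nu|>1$. By~\eqref{Qinf}, the leading part of $Q$ is
\[
d^2\nu^2-2Ncx^e\nu+c^2x^{2e}.
\]
If $d\neq N$, this is not a square, and the argument for~\eqref{elliptic} shows that $\sigma$ has bounded orbits on the tree. So $\|T_j\|^2/|\det T_j|$ is bounded, where $T_j\in\GL_2(\C(\nu)[x])$ is the matrix of $\sigma^j$. But this quantity is unbounded for the Gauss norm at $\nu=\infty$, where the two multipliers have different sizes. It can only increase when $|x|>1$. Hence $d=N$.

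Now put $z=1/x$, and combine $\Lambda$ with a lattice at $z=0$ adapted to $\ell_\pm$. On the resulting free $R$-module the matrix $z^NT$ is integral. Modulo $\eps$, it has determinant zero, and its trace $z^N\chi$ is a unit. As in Lemma~\ref{ordinary}, the lines $\ell_\pm$ are defined over $R$. Since $q\neq0$, the corresponding series $\psi'/\psi$ have coefficients in $\C[\nu]$. By~\eqref{weier}, this contradicts Lemma~\ref{prim}(a). So $q=0$, and $\infty$ is regular singular.

At $0$ the exponents do not depend on $\nu$, so $Q$ has a pole, of some order $e$. Take $s=x^{-e/2}$. By Lemma~\ref{formal}(b) and~\eqref{wkb}, $Q_0$ is asymptotic to a nonzero multiple of $s^2$, and $Q_1=o(s)$. The leading part of $Q$ is thus $\nu^2P$, where $P=c_1+c_2u^2$ and $c_1c_2\neq0$.

Suppose that $Q\notin\C((1/s))[\nu]$. The highest term of nonintegral weight in $\eta$ is $\nu^\gamma u^\gamma D/\sqrt P$, with $\gamma\notin\Z$ and $D\neq0$ of degree at most one. The summands of~\eqref{crit} are now multiples of
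\[
c_1(\gamma+j)u^j+c_2(\gamma+j+1)u^{j+2}.
\]
In any nonzero combination of them, the extreme degrees differ by at least two. This contradicts Lemma~\ref{exact}. So $Q$ is a rational function of $x^{e/2}$ if $e$ is even, and of $x^e$ if $e$ is odd. The logarithmic derivatives $x\psi'/\psi$ of the Frobenius solutions at $\infty$ are series in the same variable. Primitivity gives $e\in\{1,2\}$.
\end{proof}

\section{The Jacobi type and the braid group}\label{sec6}

\begin{Proposition}\label{jacobi}
Let $m$ be primitive, of Jacobi type. Then all the singularities of $\nabla$ are regular, and at most two finite points are not apparent.
\end{Proposition}

We pass from the difference equation in $\nu$ to a differential equation by the algebraic Mellin transform~\cite{LS}. For the facts on regular holonomic modules used below, see~\cite{HTT}. Setting $\sigma=t$ and $\nu=-t\partial_t$ identifies $\mathcal D=\C(x)[\nu]\langle\sigma^{\pm1}\rangle$ with the ring of differential operators in $t\in\C^*$ over $\C(x)$.

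The matrix $T_0$ has no eigenvector over $\C(x)$. So every nonzero vector of $M$ is annihilated by an operator $\sigma^2-(\chi+O(1/\nu))\sigma+1+O(1/\nu)$. After clearing denominators, this operator becomes
\begin{equation}\label{mellin}
(t^2-\chi t+1)(t\partial_t)^r+\sum_{j<r}c_j(t)(t\partial_t)^j,\qquad\deg_tc_j\leq2.
\end{equation}
It is Fuchsian. Its monodromy at each root of $t^2-\chi t+1$ differs from the identity by a map of rank at most one.

In particular, cyclic $\mathcal D$-submodules of $M$ have finite length, and $M$ contains a simple submodule $\cN$. By Lemma~\ref{prim}(a), the quotient of $M$ by any nonzero submodule is torsion in $\nu$, also after extension to $\Omega$. So any two nonzero submodules meet, and $\cN$ stays simple over $\Omega$. The $\mathcal D$-linear map $\cN\to M/\cN$ induced by $\nabla$ is zero, because $\cN$ is simple and has no torsion. Thus $\cN$ is $\nabla$-stable. It is not supported at the two roots, since these are conjugate over $\C(x)$.

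Over a Zariski open set $\mathcal U$ of the $x$-line, $\cN$ is therefore the minimal extension of a flat connection in $(x,t)$, defined away from the curve $t^2-\chi t+1=0$. This connection is regular and irreducible in $t$. For $x\in\mathcal U$, let
\[
(R_0,R_1,R_2),\qquad R_i=1+\xi_i\omega_i\quad(i=1,2),
\]
be its monodromies around $0$ and around the two roots. Here the $\xi_i$ are column vectors and the $\omega_i$ are row vectors. When $x$ moves, the triple changes by the braid described by the roots. We need three properties.

\begin{itemize}
\item[(P1)] For very general $x$, the conjugacy class of the triple and the value $\chi(x)$ determine $\cN$ at $x$, by the Riemann--Hilbert correspondence. Hence they determine $M(x)$. By Lemma~\ref{prim}(b), two distinct very general points with the same value of $\chi$ have nonconjugate triples.

\item[(P2)] For a very general complex value of $\nu$, the connection $\nabla$ is the Gauss--Manin connection of $\cN\otimes t^\nu$. Its fibre is the space of cocycles that vanish on the loop around $0$ and take values in the image of $R_i-1$ on the other two loops. This space has dimension two, so $R_1,R_2\neq1$. By irreducibility in $t$, the module $\cN$ differs from the regular holonomic module with the same monodromy by a twist of rank one in $x$. Direct images preserve regularity, so the traceless connection $\nabla$ has regular singularities.

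\item[(P3)] If $\chi(x)\notin[-2,2]$, exactly one root lies inside the circle $|t|=1$, and none lies on it. The set of such $x\in\mathcal U$ is connected, by the maximum principle, because $\chi$ is a polynomial. So the conjugacy class of the monodromy along this circle is the same for all of them.
\end{itemize}

Property (P3) is used through the following lemma.

\begin{Lemma}\label{braid}
Let $(R_0,R_1,R_2)$ be an irreducible triple of invertible matrices, with $R_i=1+\xi_i\omega_i\neq1$ for $i=1,2$. Put $R_3=R_2^{-1}R_1R_2$. Suppose that $R_0R_1$, $R_0R_2$ and $R_0R_3$ have the same characteristic polynomial. Then either $(R_0,R_2,R_3)$ is conjugate to $(R_0,R_1,R_2)$, or $\omega_1\xi_2=\omega_2\xi_1=0$.
\end{Lemma}

\begin{proof}
Put $\alpha=\omega_1\xi_2$ and $\beta=\omega_2\xi_1/\det R_2$. Then $R_3=1+\xi_3\omega_3$, with $\xi_3=\xi_1-\beta\xi_2$ and $\omega_3=\omega_1+\alpha\omega_2$. Define
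\[
k_{ij}(y)=\omega_i(y-R_0)^{-1}R_0\xi_j.
\]
Since $\det(y-R_0R_i)=(1-k_{ii})\det(y-R_0)$, the hypothesis says that $k_{11}=k_{22}=k_{33}$. Expanding $k_{33}$ gives
\begin{equation}\label{relation}
\alpha k_{21}-\beta k_{12}=\alpha\beta k_{22}.
\end{equation}
We have $k_{21}\neq0$, since otherwise the vectors $R_0^j\xi_1$ would span an invariant subspace annihilated by $\omega_2$. Likewise $k_{12}\neq0$. So $\alpha$ and $\beta$ vanish together.

If they are nonzero, then~\eqref{relation} gives
\[
k_{23}=k_{21}-\beta k_{22}=\frac\beta\alpha k_{12},\qquad
k_{32}=k_{12}+\alpha k_{22}=\frac\alpha\beta k_{21}.
\]
After rescaling $\xi_3$ and $\omega_3$ by reciprocal factors, the two triples have the same matrix $(k_{ij})$. That is, they have the same numbers $\omega_iR_0^l\xi_j$. By irreducibility, the vectors $R_0^l\xi_j$ span the space and the covectors $\omega_iR_0^l$ span its dual. These numbers therefore determine the triple up to conjugation.
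\end{proof}

\begin{proof}[Proof of Proposition~\ref{jacobi}]
Regularity was shown in (P2). Let $c\in\C$, and let $x$ be a very general point close to $c$.

If $\chi(c)\neq\pm2$, the two roots stay in disjoint discs, so all braids are trivial. By (P1), $c$ is not a critical point of $\chi$. A loop around $c$ acts on the monodromy representation by an automorphism, which is a scalar. By (P2), the monodromy of $\nabla$ at $c$ is scalar, and $c$ is apparent.

If $\chi(c)=\pm2$, both roots lie in a small disc around $\pm1$. Start at a point with $\pm\chi(x)>2$, and choose the loops so that $R_0R_1$ is conjugate to the monodromy along $|t|=1$. When $\chi(x)$ turns once around $\pm2$, the roots make a half turn. For a suitable orientation, this replaces $(R_0,R_1,R_2)$ by $(R_0,R_2,R_3)$. Applying (P3) after one turn and after two turns, we obtain the hypothesis of Lemma~\ref{braid}.

In the first alternative of the lemma, (P1) shows that $x$ returns to its initial value after one turn. So $c$ is a simple root of $\chi^2-4$. In the second alternative, $R_1$ and $R_2$ commute, and two turns restore the triple. So $c$ is a root of multiplicity at most two. If it is double, a loop around $c$ produces the full twist. This twist fixes the triple, so the loop again acts on the representation by a scalar. The twist also fixes every cocycle in (P2), because $R_1\xi_2=\xi_2$ and $R_2\xi_1=\xi_1$. Hence a double root is apparent.

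We have shown that all the critical points of $\chi$ are simple and lie over $\pm2$. There are $\deg\chi-1$ of them. So $\chi^2-4$ has exactly $2\deg\chi-2(\deg\chi-1)=2$ simple roots, and every other finite point is apparent.
\end{proof}

This completes the proof of Theorem~\ref{seeds}.

\section{The continued fractions of Abel and Gauss}\label{sec7}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Let $m$ be the generic tail. Suppose first that it is not quadratic. By Lemma~\ref{tail} and Theorems~\ref{descent} and~\ref{seeds}, it is equivalent over $K(x)$ to $(\Phi'/\Phi)(1/\pi)$. The coefficients of $\Phi$ are regular at all large positive values of $\nu$, by the assertion on the lower parameter. Choose a point $P_n$, with $n$ large, at which the M\"obius transformation is defined and invertible. Evaluating there gives~\eqref{gauss} for $m_n$, and hence for $f$.

Suppose now that $m$ is quadratic. Then $K(x,m)=K(x,w)$, where $w^2=\Delta(x)$ is monic, squarefree and of even degree. This field is $\sigma$-stable, so $\Delta\in\C[x]$. Evaluating at a suitable $P_n$ gives $f\in\C(x,w)$, which is case (a).

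It remains to show that (b) also holds in this case if rule (iii) is not used. Let $\mathcal J$ be the Jacobian of the curve $w^2=\Delta$, with points at infinity $\infty_\pm$. Let $\mathfrak a$ be the fractional ideal of $K[x,w]$ generated by $1$ and $m$. By~\eqref{T}, $\sigma\mathfrak a=\mu^{-1}\mathfrak a$. The ideals $\mathfrak a$ and $\sigma\mathfrak a$ have the same degree, so $\mu$ has opposite orders $\pm N$ at $\infty_\pm$. The point $P\in\mathcal J(K)$ defined by $\mathfrak a$ thus satisfies
\[
\sigma P-P=\pm N[\infty_+-\infty_-].
\]
An abelian variety contains no rational curves, so $\mathcal J(F(\theta))=\mathcal J(F)$ for every $F$. By Lemma~\ref{last}, $P$ lies in $\mathcal J(\C(\nu))=\mathcal J(\C)$. Hence $\infty_+-\infty_-$ is a torsion class. This means that Abel's equation $p^2-q^2\Delta=1$ has a polynomial solution with $q\neq0$. Then $\C(x,w)=\C(x,\sqrt{1-p^{-2}})$, and~\eqref{gauss} holds with
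\[
\pi=p^2,\qquad\Phi(z)={}_2F_1\bigl(\tfrac12,1;2;z\bigr)=\frac2{1+\sqrt{1-z}}.\qedhere
\]
\end{proof}

For sufficiency we use a version of Uvarov's argument~\cite{Uv} that also covers polynomial mappings.

\begin{Proposition}\label{transfer}
Let $f$ and $g$ be the Stieltjes functions of two families~\eqref{rec}, with $f\sim g\circ\pi$ for a polynomial $\pi$ of degree $d\geq1$. If the recurrence coefficients of $g$ are explicit, so are those of $f$. The same holds when rule {\rm(iii)} is excluded.
\end{Proposition}

\begin{proof}
By induction on the rules, explicit sequences are stable under shifts, under complex conjugation, and under $n\mapsto\lfloor n/d\rfloor$. For the last operation, one replaces $g_n$ in rules (ii) and (iii) by the identity unless $d$ divides $n+1$.

Let $q_k/p_k$ be the convergents of $g$, and let $e_k=p_kg-q_k$. For fixed $j$, the coefficients of $x^{k-j}$ in $p_k$ and $q_k$ are nested sums of products of recurrence coefficients. Since $e_k$ is the product of the first $k+1$ tails, the coefficient of $x^{-k-j}$ in $e_k$ is explicit as well. By rule (ii), so are the remainders of $p_k\circ\pi$ and $q_k\circ\pi$ modulo any fixed polynomial.

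Write $f=(r_1G+r_2)/(r_3G+r_4)$, where $G=g\circ\pi$. The $n$th convergent $Q/P$ of $f$ is the unique pair of polynomials with
\begin{equation}\label{pade}
P=x^n+O(x^{n-1}),\qquad Pf-Q=O(x^{-n-1}).
\end{equation}
We have $(Pf-Q)(r_3G+r_4)=\widetilde PG-\widetilde Q$, where $\widetilde P=r_1P-r_3Q$ and $\widetilde Q=r_4Q-r_2P$. Put $k=\lfloor n/d\rfloor$. Since $p_kq_{k+1}-p_{k+1}q_k$ is a nonzero constant, there are unique polynomials $u$, $v$ with
\[
(\widetilde P,\widetilde Q)=u\,(p_k,q_k)\circ\pi+v\,(p_{k+1},q_{k+1})\circ\pi.
\]
Cramer's rule, applied to $\widetilde P$ and $\widetilde PG-\widetilde Q$, bounds their degrees independently of $n$.

Conversely, polynomials $u$, $v$ within this bound define rational functions $P$, $Q$ with denominator $r_1r_4-r_2r_3$. The requirement that these be polynomials satisfying~\eqref{pade} is a linear system $L_ny=c_n$ for the coefficients $y$ of $u$, $v$. It has fixed size, explicit entries, and a unique solution. Hence $y=(L_n^*L_n)^{-1}L_n^*c_n$ is explicit, where $L_n^*$ is the conjugate transpose. So are the coefficients in $P=x^n+\gamma_nx^{n-1}+\delta_nx^{n-2}+\cdots$. Finally, $b_n=\gamma_n-\gamma_{n+1}$ and $a_n=\delta_n-\delta_{n+1}-b_n\gamma_n$.
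\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
In case (b), the series $\Phi'/\Phi$ is irrational. By the contiguous relations it is equivalent to one of Gauss's fractions~\cite[Chapter~XVIII]{W},
\[
\cfrac1{1-\cfrac{c_1z}{1-\cfrac{c_2z}{1-\cdots}}},
\]
in which $c_{2k}$ and $c_{2k+1}$ are rational in $k$ for large $k$. No $c_k$ vanishes. Its even contraction, with $z=1/x$, has recurrence coefficients $c_{2k-1}c_{2k}$ and $c_{2k}+c_{2k+1}$. Proposition~\ref{transfer} applies, without rule (iii).

In case (a), $f$ generates a field $\C(x,w)$ as above. If the curve has genus zero, this field contains a Stieltjes function $g$ with constant recurrence coefficients. Otherwise, for a very general point $P\in\mathcal J$, it contains a Stieltjes function $g$ whose recurrence coefficients are the values of two rational functions on $\mathcal J$ at the points $P+n[\infty_+-\infty_-]$, where they are regular~\cite{Ho,Mu}. These values are explicit by rules (iii) and (i), since a very general hyperplane avoids all the points. Any two irrational elements of a quadratic field are equivalent, so Proposition~\ref{transfer} applies with $\pi=x$.
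\end{proof}

We end with two standard semi-classical weights~\cite{M2,V}.

\begin{Corollary}\label{examples}
The recurrence coefficients are not explicit for the following weights:
\begin{itemize}\itemsep=0pt
\item[$(a)$] $|x-c_1|^{\alpha_1}|x-c_2|^{\alpha_2}|x-c_3|^{\alpha_3}$ on $[c_1,c_3]$, where $c_1<c_2<c_3$, $\alpha_i>-1$, and $1$, $\alpha_1$, $\alpha_2$, $\alpha_3$ are linearly independent over $\mathbb Q$;
\item[$(b)$] ${\rm e}^{-x^4}$ on the real line.
\end{itemize}
\end{Corollary}

\begin{proof}
In both cases $f$ satisfies a linear equation of first order, whose homogeneous solution is the weight. The weight is transcendental, so $f$ is not quadratic, and its Riccati equation is unique. Suppose that~\eqref{gauss} holds.

(a) The exponent differences at the finite singular points lie in the group generated by $1$ and two exponent differences of the hypergeometric equation. This group cannot contain all of $1$, $\alpha_1$, $\alpha_2$, $\alpha_3$.

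(b) The series $f$ diverges, so $\Phi$ is of type ${}_2F_0$. Comparing exponential parts at $\infty$ gives $\pi=\pm x^4+\text{const}$. Hence $f({\rm i}x)\sim f(x)$. Both series satisfy linear equations with homogeneous solution ${\rm e}^{-x^4}$, and $\infty$ is the only rational solution of either Riccati equation. So the M\"obius transformation is affine with constant slope: $f({\rm i}x)-cf(x)$ is rational for some $c\in\C$. But
\[
f({\rm i}x)-cf(x)=\sum_{k\geq0}\bigl({\rm i}^{-2k-1}-c\bigr)\mu_{2k}x^{-2k-1}
\]
diverges for every $c$.
\end{proof}

\end{document}
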